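\documentclass[a4paper,11pt]{article}

\usepackage{bm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{braket}
\usepackage{cite}
\usepackage{hyperref}
\hypersetup{colorlinks=true, allcolors=blue}

\numberwithin{equation}{section}

\begin{document}
\pagestyle{empty}

\begin{center}
{\bf\LARGE
Probing megahertz gravitational waves with a single trapped ion
and a piezoelectric antenna\\
}
\vspace*{1cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace*{1.0cm}

\begin{abstract}
{\normalsize \noindent
We propose to drive the vibrational mode of one trapped ion with the
voltage that a gravitational wave induces in a large piezoelectric
crystal.
The response of a finite crystal is expressed through its measurable
capacitance, and a bound on the strain noise is derived that includes all
acoustic resonances and holds for any passive damping.
On at least half of the octave around 1~MHz, a 10~cm lithium niobate cube
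at 4~K gives a projected one-day sensitivity of $2.4 \times 10^{-20}$
without magnets or entanglement between ions.
This is about eight orders of magnitude beyond the single-ion proposal, and no
protocol with fewer than about $10^{16}$ tidally driven ion pairs can
match it at the same intrinsic heating rate.
A 20~cm cube at 0.1~K improves on the projection for a tidally driven
crystal of $10^8$ ions by a factor of about 20.
}
\end{abstract}

\newpage
\baselineskip=18pt
\setcounter{page}{2}
\pagestyle{plain}

\tableofcontents
\noindent\hrulefill

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

No known astrophysical object is expected to be a strong source of
megahertz gravitational waves.
A signal in this band would therefore point to new physics, such as light
primordial black holes or boson clouds around
them~\cite{Aggarwal:2025noe}.
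Interferometers~\cite{Holometer} and bulk acoustic wave
resonators~\cite{Goryachev:2014yra} have begun to cover the band, and
many other detectors are under study.

Trapped ions are attractive because their motion has a tunable megahertz
frequency and can be measured at the level of single quanta.
Ref.~\cite{Takai:2025cyy} obtained one-day strain sensitivities of
$1.7 \times 10^{-12}$ for one ion in a magnetic field and
$3.6 \times 10^{-11}$ for the stretch mode of two ions, with a gain of
$N^{3/4}$ from $N$ entangled detectors.
Later work has used two-dimensional ion crystals~\cite{Ito:2025mgm},
spin-motion squeezing~\cite{Nakano:2026gxq}, and large unentangled
arrays~\cite{Kitano:2026}.
The best magnet-free projection known to us is that of
Ref.~\cite{Ito:2025mgm}.
It corresponds to a strain of about $7 \times 10^{-22}$ at 1.6~MHz after
one year, for a crystal of $10^8$ ions whose heating is neglected.
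All these schemes compensate for a very weak coupling by adding ions or
improving the quantum protocol.

In this work, we increase the coupling itself.
A crystal much larger than the wavelength of sound is strained throughout
its volume by a gravitational wave.
If it is piezoelectric, it develops a voltage that can be applied to an
electrode of the trap.
The field at the ion then exceeds $10^{11}$~V/m per unit strain, compared
with about $10^{3}$~V/m for the magnet of Ref.~\cite{Takai:2025cyy}.
The difficulty is that such a crystal has a dense spectrum of acoustic
modes, which distort the signal and add thermal noise.
We derive an exact relation between the response and the electrical
capacitance, Eq.~\eqref{eq:charge}, and use it to bound both effects
without solving for any mode.
The outcome is the strain noise bound~\eqref{eq:main}, which is our main
result.
We also show that tidally driven ions cannot reach the resulting
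sensitivity with realistic numbers of ions, whatever entanglement is used.

Several ingredients are known.
The use of the polarization of a large piezoelectric crystal as an antenna
goes back to Weber~\cite{Weber:1960}; see also Ref.~\cite{Hannibal}.
Present quartz detectors use individual
resonances~\cite{Goryachev:2014yra}.
Operation far above the fundamental mechanical frequency has been proposed
for magnets~\cite{Domcke:2024mfu}, and the sense in which an elastic body
then falls freely is examined in Refs.~\cite{Ratzinger:2024spd,Gue:2026}.
The coupling of ions to piezoelectric resonators was studied in
Refs.~\cite{Heinzen,Kotler}, and our readout is the cat-state method of
Refs.~\cite{Munro,Hempel,Gilmore}.
The new elements are the non-resonant ion detector and the bound on its
noise for a finite, anisotropic crystal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

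\section{Linear Paul trap and antenna}
\label{sec:setup}

We consider one ion of mass $m_{\rm ion}$ with axial frequency $\omega_z$,
and set $\hbar$, $k_{\rm B}$ and the speed of light to unity.
A resonant axial field of amplitude $E_0$ and the ambient field noise act
in the interaction picture as
\begin{equation}
    H_{\rm int} = \big( \alpha + \xi (t) \big) \, \hat{a}^\dagger
    + {\rm h.c.}, \qquad
    \vert \alpha \vert = \frac{e E_0}{2 \sqrt{2 m_{\rm ion} \omega_z}} .
    \label{eq:Hint}
\end{equation}
Here, $\xi$ is circular complex Gaussian noise with
$\langle \xi (t) \xi^* (t') \rangle = \dot{\bar{n}} \, \delta (t - t')$.
The heating rate $\dot{\bar{n}}$ is related to the one-sided spectral
density $S_E$ of the field by~\cite{Brownnutt}
\begin{equation}
    \dot{\bar{n}} = \frac{e^2 S_E}{4 m_{\rm ion} \omega_z},
    \qquad {\rm so~that} \qquad
    \frac{\vert \alpha \vert^2}{\dot{\bar{n}}} = \frac{E_0^2}{2 S_E} .
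    \label{eq:heating}
\end{equation}
For the trap alone, we adopt the reference values of
Ref.~\cite{Takai:2025cyy}, namely a $^{40}$Ca$^+$ ion heated at 0.1~Hz.
The corresponding spectral density is
\begin{equation}
    S_0 = 6.85 \times 10^{-16}~({\rm V/m})^2/{\rm Hz} \times
    \left( \frac{\omega_z / 2 \pi}{1~{\rm MHz}} \right) .
    \label{eq:S0}
\end{equation}

The antenna is a softly suspended LiNbO$_3$ cube of side $L$, cut along
its crystal axes and kept in a shield at temperature $\Theta$.
Its two $y$ faces carry thin electrodes, which are continued outward as
parallel plates.
Since $y$ is a principal axis of the permittivity, a voltage $V$ then
produces the uniform field $V / L$ in the unstrained crystal.
One plate is grounded.
The other is coupled to a trap electrode and produces the field $V / \ell$
at the ion, which defines the effective distance $\ell$.
We denote by $C$ the total capacitance at fixed strain, including the
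trap and the wiring.
Dielectric and wiring losses are represented by a parallel conductance
$\omega C / Q_{\rm e}$.
All dimensions are much smaller than the electromagnetic and gravitational
wavelengths.

The crystal has density $\rho$, stiffness $c_{ijkl}$, and piezoelectric
tensor $e_{kij}$.\footnote{The spontaneous polarization is assumed to be
neutralized by surface charges, and $e_{kij}$ is the proper piezoelectric
tensor~\cite{Vanderbilt}.
There is then no static field in the antenna, and the motion of the plates
gives no signal at linear order.}
A colon denotes contraction over two indices, and
$\Vert A \Vert^2 = A_{ij} A^*_{ij}$.
Two tensors will be needed,
\begin{equation}
    \sigma_{ij} \equiv e_{yij}
    = e_{22} \, (\hat{y} \hat{y} - \hat{x} \hat{x})_{ij}
    + e_{15} \, (\hat{y} \hat{z} + \hat{z} \hat{y})_{ij},
    \qquad d \equiv c^{-1} : \sigma .
\end{equation}
The tensor $d$ is the strain of a free crystal per unit field along $y$.
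For the crystal class $3m$, the plane spanned by
$(\hat{y} \hat{y} - \hat{x} \hat{x}) / \sqrt{2}$ and
$(\hat{y} \hat{z} + \hat{z} \hat{y}) / \sqrt{2}$ is invariant under $c$,
which acts on it as
\begin{equation}
    \begin{pmatrix} c_{11} - c_{12} & -2 c_{14} \\
    -2 c_{14} & 2 c_{44} \end{pmatrix}
    = \begin{pmatrix} 150 & -18 \\ -18 & 120 \end{pmatrix} {\rm GPa} .
\end{equation}
Hence $d$ lies in this plane, and has two properties on which our analysis
rests.
It is traceless, like the strain of a gravitational wave.
Moreover, the polarization $e_{kij} d_{ij}$ points along $y$.

We use the room-temperature constants of Ref.~\cite{Warner}, including
$e_{22} = 2.5~{\rm C/m^2}$, $e_{15} = 3.7~{\rm C/m^2}$,
$\rho = 4700~{\rm kg/m^3}$, and a clamped relative permittivity of 44
along $y$.
They give $\sigma : d = 355$~pF/m,
$\sigma : d / \Vert d \Vert = 6.31~{\rm C/m^2}$, and
\begin{equation}
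    \mu \equiv \frac{\sigma : d}{\Vert d \Vert^2} = 112~{\rm GPa},
    \qquad
    v \equiv \frac{\Vert \sigma \Vert}{\sqrt{\rho \, \sigma : d}}
    = 4.89~{\rm km/s} .
    \label{eq:material}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Signals and sensitivities}

In this section, we first express the signal and the thermal noise of the
antenna through a single function of frequency, and then bound that
function.
We next describe the readout and evaluate the sensitivity.
The last subsection compares the result with the limits of the earlier
ion detectors.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Piezoelectric conversion}
\label{sec:conversion}

We take a linearly polarized wave
$h_{ij} = h \, \hat{h}_{ij} \cos (\omega t + \phi)$ with
$\Vert \hat{h} \Vert^2 = 2$, and use complex amplitudes with time
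dependence $e^{-i \omega t}$.
In the transverse-traceless gauge, the displacement ${\bm u}$ is measured
from free fall.
The wave enters only through the physical
strain~\cite{Dyson,Ratzinger:2024spd},
\begin{equation}
    S = S^u + S^h, \qquad
    S^u_{ij} = \frac{1}{2} (\partial_i u_j + \partial_j u_i), \qquad
    S^h_{ij} = \frac{1}{2} h_{ij} .
\end{equation}
The electric potential is the sum of the potential of the unstrained
system and a part $\psi$ that vanishes on all conductors.
The latter is fixed by
$\nabla \cdot (\varepsilon \nabla \psi) = \nabla \cdot {\bm P}$, where
$\varepsilon$ is the permittivity and $P_k = e_{kij} S_{ij}$.
The two parts are orthogonal in the dielectric energy.
Eliminating $\psi$ from the electric enthalpy of linear piezoelectricity
thus gives
\begin{equation}
    \mathcal{H} = \frac{1}{2} K (S, S) - V F (S) - \frac{1}{2} C V^2 ,
\end{equation}
where
\begin{equation}
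    K (S, S') = \int S : c : S' + \int \nabla \psi [S] \cdot \varepsilon
    \nabla \psi [S'], \qquad
    F (S) = \frac{1}{L} \int \sigma : S .
\end{equation}
The integral containing $\psi$ extends over all space, and the others over
the cube.
The charge on the electrode is
$q = - \partial \mathcal{H} / \partial V = C V + F (S)$.
The equation of motion, including the free boundary conditions, states
that for every test displacement ${\bm u}'$
\begin{equation}
    K (S^u + S^h, S^{u'}) - \omega^2 \int \rho \, {\bm u} \cdot {\bm u}'
    = V F (S^{u'}) .
    \label{eq:eom}
\end{equation}

Without a wave, the solution defines the motional capacitance $\chi$
through $F (S^u) = \chi V$.
In terms of the mass-normalized normal modes ${\bm u}_n$,
\begin{equation}
    \chi (s) = \sum_n \frac{F (S^{u_n})^2}{\omega_n^2 - s}
    \equiv \int_0^\infty \frac{{\rm d} \nu (t)}{t - s},
    \qquad s = \omega^2 + i 0 .
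    \label{eq:chi}
\end{equation}
We allow for arbitrary passive linear damping by coupling ${\bm u}$ to a
bath of oscillators, with the usual counterterm that keeps the static
stiffness unchanged.
Then $\chi$ keeps the last form in Eq.~\eqref{eq:chi}, with a positive
measure $\nu$.
For $s < 0$, the bath adds a non-negative term to the stiffness.

Now consider a wave whose strain is proportional to $d$, written as
$S^h = V_h \, d / L$.
The polarization of this strain is uniform and parallel to $y$.
Its bound charge lies entirely on the electrodes, so $\psi [d] = 0$.
Since $c : d = \sigma$, we find
\begin{equation}
    K (S^h, S') = V_h F (S'), \qquad F (S^h) = C_{\rm m} V_h, \qquad
    C_{\rm m} \equiv L \, \sigma : d .
\end{equation}
The wave therefore enters Eq.~\eqref{eq:eom} only through the replacement
$V \to V - V_h$.
Hence $F (S^u) = \chi \, (V - V_h)$, and
\begin{equation}
    q = (C + \chi) \, V + (C_{\rm m} - \chi) \, V_h .
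    \label{eq:charge}
\end{equation}
In the absence of electrical loss, $C + \chi$ is the complex capacitance
of the antenna and $C + C_{\rm m}$ is its static value.
Their difference is the response to the wave, at every frequency and with
all edge and corner effects included.\footnote{Internal friction also acts
on $S^h$.
For $c \to (1 + \eta (\omega)) \, c$, the same steps replace
$C_{\rm m} - \chi$ by $C_{\rm m} - (1 + \eta) \chi
= (C_{\rm m} - \chi)(1 - \eta w)$, with $w$ defined in
Eq.~\eqref{eq:w}.
The extra factor is negligible for $\vert \eta \vert \lesssim 10^{-3}$ and
the values of $w$ used below.}
The response can thus be calibrated by an impedance measurement.

It is convenient to define
\begin{equation}
    w \equiv \frac{\chi}{C_{\rm m} - \chi}, \qquad
    \kappa \equiv 1 + \frac{C_{\rm m}}{C} ,
    \label{eq:w}
\end{equation}
for which
\begin{equation}
    C_{\rm m} - \chi = \frac{C_{\rm m}}{1 + w}, \qquad
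    C + \chi = C \, \frac{1 + \kappa w}{1 + w}, \qquad
    {\rm Im} \, \chi = \frac{C_{\rm m} \, {\rm Im} \, w}
    {\vert 1 + w \vert^2} .
    \label{eq:identities}
\end{equation}
Free fall corresponds to $w = 0$.

For a general wave, the last term of Eq.~\eqref{eq:charge} is
$\Lambda : S^h$, where $\Lambda (\omega)$ is a symmetric tensor that can be
taken traceless.
We have just shown that $\Lambda : d = L C_{\rm m} / (1 + w)$.
The average of $\hat{h}_{ij} \hat{h}_{kl}$ over directions and
polarizations is $2/5$ times the projector onto the five-dimensional space
of traceless symmetric tensors.
The Cauchy--Schwarz inequality then gives
\begin{equation}
    \overline{\vert \Lambda : S^h \vert^2}
    = \frac{h^2}{10} \Vert \Lambda \Vert^2
    \geq \frac{h^2 L^2 C_{\rm m}^2}
    {10 \Vert d \Vert^2 \vert 1 + w \vert^2} .
    \label{eq:sky}
\end{equation}
The image charge of the ion is negligible, so we set $q = 0$.
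The field at the ion satisfies
\begin{equation}
    \overline{E_0^2} \geq \frac{G^2 h^2}{\vert 1 + \kappa w \vert^2},
    \qquad
    G \equiv \frac{L^2}{\sqrt{10} \, C \ell} \,
    \frac{\sigma : d}{\Vert d \Vert} .
    \label{eq:gain}
\end{equation}
For $L = 10$~cm, $C = 60$~pF and $\ell = 2$~mm, we obtain
$G = 1.7 \times 10^{11}$~V/m.

The antenna also heats the ion.
For $\Theta \gg \omega$, the fluctuation-dissipation theorem gives the
charge noise
$S_q = (4 \Theta / \omega) ({\rm Im} \, \chi + C / Q_{\rm e})$.
The total field noise is
$S_E = S_0 + S_q / (\ell^2 \vert C + \chi \vert^2)$, where we neglect the
relative change of $C$ of order $1 / Q_{\rm e}$.
We define the strain noise by $S_h \equiv h^2 S_E / \overline{E_0^2}$.
Eqs.~\eqref{eq:identities}--\eqref{eq:gain} yield
\begin{equation}
    S_h \leq \frac{40 \, \Theta}{\omega \mu L^3} \left[ {\rm Im} \, w
    + \frac{C \, \vert 1 + w \vert^2}{C_{\rm m} Q_{\rm e}} \right]
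    + \frac{S_0}{G^2} \, \vert 1 + \kappa w \vert^2 .
    \label{eq:Sh}
\end{equation}
The function $w$ no longer appears in any denominator.
An upper bound on $\vert w \vert$ therefore controls both the loss of
signal and the acoustic noise.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Bound on the acoustic resonances}
\label{sec:bound}

For a weakly damped crystal, $w$ is large near many frequencies, and no
bound can hold at all of them.
We show that these frequencies are rare.
Let $J = [\omega_{\rm c} / \sqrt{2}, \sqrt{2} \, \omega_{\rm c}]$ be the
octave centered at $\omega_{\rm c}$, and suppose that
\begin{equation}
    \zeta \equiv \frac{2 \sqrt{3} \, v}{\omega_{\rm c} L}
    = 0.027 \times
    \left( \frac{\omega_{\rm c} / 2 \pi}{1~{\rm MHz}} \right)^{\! -1}
    \left( \frac{L}{10~{\rm cm}} \right)^{\! -1}
\end{equation}
is smaller than unity.
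Then, for every $0 < p < 1$ and any passive damping,
\begin{equation}
    \vert w \vert < \bar{w} \equiv \frac{\zeta}{1 - \zeta}
    \coth \frac{p}{6}
    \qquad \text{except on at most a fraction $p$ of $J$.}
    \label{eq:wbound}
\end{equation}

The first step of the proof is to bound $\chi$ at imaginary frequency,
where it is given by a maximum principle.
The energy of $\psi$ and the bath term are non-negative, and dropping them
gives
\begin{equation}
    \chi (- \omega_{\rm c}^2) \leq \sup_{\bm u} \int \left[
    \frac{2}{L} \, \sigma : S^u - S^u : c : S^u
    - \rho \, \omega_{\rm c}^2 \vert {\bm u} \vert^2 \right] .
\end{equation}
Let $\vartheta = \exp (- r / b)$, where $r$ is the distance to the surface
and $b$ is a free length.
Since $\sigma$ is constant and $\vartheta = 1$ on the surface, the
divergence theorem implies
\begin{equation}
    \int \sigma : S^u = \int \nabla \cdot (\vartheta \, \sigma {\bm u})
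    = \int \big[ \vartheta \, \sigma : S^u
    + (\sigma \nabla \vartheta) \cdot {\bm u} \big] .
\end{equation}
Completing the squares in $S^u$ and ${\bm u}$ separately, we obtain
\begin{equation}
    \chi (- \omega_{\rm c}^2) \leq \frac{1}{L^2} \int \left[
    \vartheta^2 \, \sigma : d + \frac{\vert \sigma \nabla \vartheta
    \vert^2}{\rho \, \omega_{\rm c}^2} \right]
    \leq 3 b \, \sigma : d
    + \frac{\Vert \sigma \Vert^2}{b \rho \, \omega_{\rm c}^2} .
\end{equation}
In the last step, the cube is divided into six pyramids based on its
faces.
Each has cross section at most $L^2$, so $\int \vartheta^2 \leq L^2 b / 2$
on each, and the face normals ${\bm n}$ obey
$\sum \vert \sigma {\bm n} \vert^2 = 2 \Vert \sigma \Vert^2$.
Minimizing over $b$ gives $\chi (- \omega_{\rm c}^2) \leq \zeta C_{\rm m}$.
By Eq.~\eqref{eq:chi}, $\chi$ is positive and increasing for $s < 0$ and
vanishes at $s \to - \infty$.
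Hence
\begin{equation}
    0 \leq w (s) \leq w_{\rm c} \equiv \frac{\zeta}{1 - \zeta}
    \qquad {\rm for} \quad s \leq - \omega_{\rm c}^2 .
\end{equation}

The second step transfers this information to real frequencies, by an
argument of the type used in the inequalities of Boole and Kolmogorov for
the Hilbert transform~\cite{Loomis}.
Consider
\begin{equation}
    g (s) = \log \frac{\bar{w} + w (s)}{\bar{w} - w (s)} .
\end{equation}
The function $\chi (s)$ and the real M\"obius maps $\chi \mapsto w$ and
$w \mapsto (\bar{w} + w) / (\bar{w} - w)$ all preserve the upper half
plane.
Thus $g$ is holomorphic there, with $0 < {\rm Im} \, g < \pi$.
Since $w_{\rm c} < \bar{w}$, it is also holomorphic and non-negative on an
interval $(- \infty, t_0)$ with $- \omega_{\rm c}^2 < t_0 < 0$, and it
vanishes at $- \infty$.
Any function with these properties has the Stieltjes representation
$g (s) = \int_{t_0}^\infty {\rm d} \nu_g (t) / (t - s)$, where $\nu_g$ is a
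positive measure whose absolutely continuous part has density
${\rm Im} \, g (t + i 0) / \pi$~\cite{KacKrein}.

Let $\mathcal{B}$ be the subset of $J$ on which
$\vert w \vert \geq \bar{w}$.
The real part of $(\bar{w} + w) / (\bar{w} - w)$ has the sign of
$\bar{w}^2 - \vert w \vert^2$, so ${\rm Im} \, g \geq \pi / 2$ on
$\mathcal{B}$.
Evaluating the representation at $s = - \omega_{\rm c}^2$, we find
\begin{equation}
    2 \, {\rm artanh} \, \frac{w_{\rm c}}{\bar{w}}
    \geq g (- \omega_{\rm c}^2)
    \geq \frac{1}{2} \int_{\mathcal{B}}
    \frac{2 \omega \, {\rm d} \omega}{\omega^2 + \omega_{\rm c}^2}
    \geq \frac{1}{3} \frac{\vert \mathcal{B} \vert}{\vert J \vert} .
\end{equation}
Here, we have used $2 \omega / (\omega^2 + \omega_{\rm c}^2) \geq
2 \sqrt{2} / (3 \omega_{\rm c})$ on $J$ and
$\vert J \vert = \omega_{\rm c} / \sqrt{2}$.
The left-hand side equals $p / 3$, which proves Eq.~\eqref{eq:wbound}.

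We now insert this result into Eq.~\eqref{eq:Sh}.
Both $1 / \omega$ and $S_0 \propto \omega$ exceed their central values by
at most $\sqrt{2}$ on $J$.
Consequently, on at least a fraction $1 - p$ of the octave,
\begin{equation}
    S_h \leq \sqrt{2} \left\{
    \frac{40 \, \Theta}{\omega_{\rm c} \mu L^3} \left[ \bar{w}
    + \frac{C \, (1 + \bar{w})^2}{C_{\rm m} Q_{\rm e}} \right]
    + \frac{S_0 (\omega_{\rm c})}{G^2} \, (1 + \kappa \bar{w})^2
    \right\} .
    \label{eq:main}
\end{equation}
Neither the mode spectrum nor the mechanical quality factor appears.
For large crystals, $\bar{w} \propto v / (\omega_{\rm c} L)$, and the
acoustic contribution to $\sqrt{S_h}$ falls as
$\Theta^{1/2} \omega_{\rm c}^{-1} L^{-2}$.
The exceptional frequencies can be identified in advance from the measured
capacitance.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Readout with a single ion}
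\label{sec:readout}

We tune the trap to $\omega_z = \omega$ and use a readout that is linear in
the signal~\cite{Munro,Hempel,Gilmore}.
The spin is prepared in $(\Ket{g} + \Ket{e}) / \sqrt{2}$, and a
spin-dependent displacement $D (\gamma \hat{\sigma}_z)$ is applied, where
$D (\beta) = \exp (\beta \hat{a}^\dagger - \beta^* \hat{a})$.
During the waiting time $T$, Eq.~\eqref{eq:Hint} generates $D (\beta)$ with
$\beta = - i \int_0^T (\alpha + \xi) \, {\rm d} t$, up to an overall phase.
The first displacement is then undone.
The identity
\begin{equation}
    D (- \gamma \hat{\sigma}_z) \, D (\beta) \, D (\gamma \hat{\sigma}_z)
    = D (\beta) \exp \big[ 2 i \hat{\sigma}_z \,
    {\rm Im} (\gamma^* \beta) \big]
\end{equation}
shows that the spin acquires the relative phase
$4 \, {\rm Im} (\gamma^* \beta)$, for any initial motional state.
This phase is Gaussian with variance
$8 \vert \gamma \vert^2 \dot{\bar{n}} T$, where $\dot{\bar{n}}$ now
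includes the antenna.
A measurement of the transverse spin component gives $\pm 1$, and the mean
is, up to a sign and to first order in $\alpha$,
\begin{equation}
    4 T \, {\rm Re} (\gamma^* \alpha) \,
    \exp (- 4 \vert \gamma \vert^2 \dot{\bar{n}} T) .
\end{equation}
Its magnitude is largest for $8 \vert \gamma \vert^2 \dot{\bar{n}} T = 1$.

The phase of the wave is unknown, so we alternate between $\gamma$ and
$i \gamma$ over $N_{\rm shot} = T_{\rm total} / T$ shots.
The two normalized sums of outcomes are independent Gaussian variables of
unit variance for large $N_{\rm shot}$.
The squared length of their mean is
$\vert \alpha \vert^2 T_{\rm total} / (\exp (1) \, \dot{\bar{n}})$.
Averaging over the sky and using Eq.~\eqref{eq:heating}, we obtain
\begin{equation}
    {\rm SNR}^2 = \frac{h^2 \, T_{\rm total}}{2 \exp (1) \, S_h} .
    \label{eq:snr}
\end{equation}
The result does not depend on $T$.

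At the 95\% confidence level, the threshold on the sum of the two squares
is $- 2 \log 0.05 = 5.99$.
It is exceeded with probability at least one half when
${\rm SNR}^2 \geq 5.99$.
For a wave that stays coherent throughout the run, this gives
\begin{equation}
    h = 5.7 \, \sqrt{S_h / T_{\rm total}} .
    \label{eq:coherent}
\end{equation}
The counting protocol of Ref.~\cite{Takai:2025cyy} needs coherence for only
one second.
To compare on equal terms, we divide the run into $M$ segments of length
$T_{\rm c} \gg T$ and add their sums of squares.
The signal raises the mean by the value of Eq.~\eqref{eq:snr}, while the
standard deviation is $2 \sqrt{M}$.
The criterion of that reference, a ratio of 1.645, then gives
\begin{equation}
    h = 4.2 \, \sqrt{S_h} \, (T_{\rm c} T_{\rm total})^{-1/4} .
    \label{eq:incoherent}
\end{equation}

\begin{table}[t]
    \centering
    \renewcommand{\arraystretch}{1.2}
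    \begin{tabular}{lcc}
        \hline
        & Setup A & Setup B \\
        \hline
        $L$, \ $\Theta$ & 10~cm, \ 4~K & 20~cm, \ 0.1~K \\
        $C$, \ $\ell$ & 60~pF, \ 2~mm & 120~pF, \ 1~mm \\
        $G$ [V/m] & $1.66 \times 10^{11}$ & $6.65 \times 10^{11}$ \\
        \hline
        \multicolumn{3}{l}{$\omega_{\rm c} / 2 \pi = 1$~MHz, one day,
        95\% confidence level} \\
        $\bar{w}$ & 0.333 & 0.164 \\
        $\sqrt{S_h}$ [Hz$^{-1/2}$] & $1.25 \times 10^{-18}$
        & $7.6 \times 10^{-20}$ \\
        $h$ for $T_{\rm c} = 1$~s & $3.1 \times 10^{-19}$
        & $1.9 \times 10^{-20}$ \\
        $h$ for a coherent wave & $2.4 \times 10^{-20}$
        & $1.5 \times 10^{-21}$ \\
        \hline
        \multicolumn{3}{l}{$\omega_{\rm c} / 2 \pi = 1.6$~MHz, one year,
        ${\rm SNR} = 1$} \\
        $\bar{w}$ & 0.206 & 0.102 \\
        $\sqrt{S_h}$ [Hz$^{-1/2}$] & $8.2 \times 10^{-19}$
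        & $7.5 \times 10^{-20}$ \\
        $h$ for a coherent wave & $3.4 \times 10^{-22}$
        & $3.1 \times 10^{-23}$ \\
        \hline
    \end{tabular}
    \caption{Sky-averaged sensitivities of one $^{40}$Ca$^+$ ion, from
    Eq.~\eqref{eq:main} with $p = 1/2$ and $Q_{\rm e} = 10^3$.
    The entries for $S_h$ and $h$ are upper bounds on at least half of the
    octave.
    For 90\% of the octave, the entries for $\sqrt{S_h}$ and $h$ grow by
    less than a factor of 2.3.}
    \label{tab:results}
\end{table}

Table~\ref{tab:results} lists the results for two setups.
In both, the crystal accounts for 65\% of $C$, and the rest is allowed for
the plates, the wiring and the trap.
Setup A uses 4.7~kg of material.
Setup B uses 38~kg and would probably have to be bonded from several
pieces.
With the same coherence time, run time and criterion as in
Ref.~\cite{Takai:2025cyy}, setup A improves on the two-ion sensitivity by
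a factor of $10^8$ and on the single-ion sensitivity by $5 \times 10^6$.
A coherent wave gives a further factor of 13.

For setup A, the bound is dominated by the thermal noise of the crystal.
A trap with ten times the reference heating rate would weaken the 1~MHz
entries by only about 20\%.
With $T = 10$~ms, the required displacement is
$\vert \gamma \vert \sim 2$ in setup A and $\vert \gamma \vert \sim 10$ in
setup B.

The readout analysis assumes negligible spin decoherence and dead time,
and a detuning much smaller than $1 / (\vert \gamma \vert T)$.
As in Eq.~\eqref{eq:Hint}, it also assumes that the noise is flat over the
bandwidth $1 / T$.
This holds if the acoustic lines are broader than $1 / T$, which
corresponds to a mechanical quality factor below about $10^4$ for
$T = 10$~ms.
Since Eq.~\eqref{eq:main} is valid for any damping, the crystal may be
damped on purpose without weakening the bound.
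As in the earlier projections, the sensitivities refer to one frequency,
without a trials factor.

The signal can be separated from dark matter.
A rotation of the cube by $\pi$ about its $x$ axis reverses $e_{kij}$ and
leaves $c_{ijkl}$ and $\varepsilon$ unchanged.
The gravitational wave signal is odd in $e_{kij}$, whereas the response to
an effective electromagnetic current is even.
Two oppositely oriented antennas therefore respond with opposite signs to
a gravitational wave, and with equal signs to the fields induced by axions
or dark photons.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Comparison with entangled ions}
\label{sec:comparison}

One may ask whether a better quantum protocol could give the same gain
without an antenna.
We answer this within the models of
Refs.~\cite{Takai:2025cyy,Ito:2025mgm}, using the classical simulation
method of noisy quantum metrology~\cite{Demkowicz}.
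A related bound for force sensing is given in Ref.~\cite{Latune}.

Suppose that the resonant modes $k$ obey Eq.~\eqref{eq:Hint} with couplings
$\alpha_k$ and independent noises $\xi_k$, each of rate $\dot{\bar{n}}$.
The ions depend on the wave only through the classical records
$y_k (t) = \alpha_k + \xi_k (t)$.
The outcome of any protocol, including entanglement, squeezing, error
correction and feedback, is thus a randomized function of these records.
By the Neyman--Pearson lemma, no such function gives a better test than
the matched filter ${\rm Re} \sum_k \int \alpha_k^* y_k \, {\rm d} t$.
The filter is Gaussian with
\begin{equation}
    {\rm SNR}^2 = \frac{2 T_{\rm total}}{\dot{\bar{n}}}
    \sum_k \vert \alpha_k \vert^2 .
    \label{eq:matched}
\end{equation}

The tidal force on an ion at position ${\bm r}_j$ from the center of its
trap has amplitude $m_{\rm ion} \omega^2 h \, \hat{h} {\bm r}_j / 2$.
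For orthonormal mode vectors ${\bm b}_{jk}$, it gives
\begin{equation}
    \vert \alpha_k \vert = \frac{h \omega^2}{4}
    \sqrt{\frac{m_{\rm ion}}{2 \omega}} \, \Big\vert \sum_j {\bm b}_{jk}
    \cdot \hat{h} {\bm r}_j \Big\vert, \qquad
    \sum_k \vert \alpha_k \vert^2 \leq \frac{h^2 \omega^3 I}{32} ,
\end{equation}
where $I = m_{\rm ion} \sum_j \vert {\bm r}_j \vert^2$.
The inequality follows from Bessel's inequality and
$\vert \hat{h} {\bm r} \vert \leq \vert {\bm r} \vert$.
Even for a known phase and the best direction, every protocol therefore
needs
\begin{equation}
    h \geq 4 \, {\rm SNR} \,
    \sqrt{\frac{\dot{\bar{n}}}{\omega^3 I \, T_{\rm total}}} .
    \label{eq:floor}
\end{equation}

For $N$ pairs of $^{171}$Yb$^+$ ions with a stretch mode at 1~MHz, the
separation is 5.0~$\mu$m.
With $\dot{\bar{n}} = 0.1$~Hz, one day, and ${\rm SNR} = 1.645$,
Eq.~\eqref{eq:floor} becomes\footnote{The coupling obtained here for a pair
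is half of that quoted in Ref.~\cite{Takai:2025cyy}.
The quoted value would lower Eq.~\eqref{eq:pairs} by a factor of two.}
\begin{equation}
    h \geq 2.5 \times 10^{-12} \times N^{-1/2} .
    \label{eq:pairs}
\end{equation}
The $N^{-3/4}$ law can thus hold only over a finite range of $N$.
Matching the coherent sensitivity of setup A would take at least about
$10^{16}$ pairs.

The largest crystal of Ref.~\cite{Ito:2025mgm} is a disk of $10^8$
$^9$Be$^+$ ions with a radius of 80~mm.
Its one-year sensitivity at 1.6~MHz and ${\rm SNR} = 1$ is
$h \simeq 7 \times 10^{-22}$ without heating.\footnote{That reference
quotes $(T h^2)^{1/2} = 2.3 \times 10^{-22}~{\rm Hz}^{-1/2}$ with
$T = 0.1$~s and the one-year $h$.
Its amplitude $h_0$ has the same normalization as our $h$.}
The last row of Table~\ref{tab:results} is better by a factor of about 2
for setup A and about 20 for setup B, with heating included.
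Eq.~\eqref{eq:floor} also applies to this rotating crystal, since the
rotation only replaces $\omega^3$ by $\omega^4 / \omega_k \leq \omega^3$ at
the resonance used there.
With $I = 4.7 \times 10^{-21}~{\rm kg \, m^2}$ and
$\dot{\bar{n}} = 0.1$~Hz, it gives $h \gtrsim 1.0 \times 10^{-21}$.
At this heating rate, no squeezing protocol on that crystal can reach
either setup.

Finally, consider graviton-photon conversion with the center-of-mass
mode~\cite{Takai:2025cyy,Nakano:2026gxq,Kitano:2026}.
For a magnet of field $B_z$ and radius $R$ with unit geometric factor, the
signal is $E_0 \leq h B_z (\omega R)^2$.
Uniform field noise couples to the ions in the same way as the signal.
Eqs.~\eqref{eq:heating} and \eqref{eq:matched} then give
${\rm SNR}^2 \leq N_{\rm trap} E_0^2 T_{\rm total} / S_0$ for
$N_{\rm trap}$ independent traps, however many ions each contains.
Even for $B_z = 1$~T and $R = 3$~m, the noise of Eq.~\eqref{eq:S0} limits
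the one-day sensitivity at 1~MHz and the 95\% confidence level to
$h \geq 1.2 \times 10^{-16} \times N_{\rm trap}^{-1/2}$.
More than $10^7$ such traps would be needed to match setup A.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Summary}

We have studied a linear Paul trap connected to a piezoelectric crystal
that is much larger than the wavelength of sound.
The crystal converts the strain of a megahertz gravitational wave into a
field of more than $10^{11}$~V/m per unit strain at the ion.
No acoustic resonance is used, and the search frequency is set by the trap.

Within linear piezoelectricity, the response to one traceless strain
pattern is the difference between the static and the complex capacitance
of the antenna.
This identity leads to a bound on the sky-averaged strain noise that holds
on a prescribed fraction of an octave, for any passive damping.
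With one ion, the one-day sensitivity to a coherent wave near 1~MHz is
$2.4 \times 10^{-20}$ for a 10~cm cube at 4~K and $1.5 \times 10^{-21}$
for a 20~cm cube at 0.1~K.
At the reference heating rate, these values lie beyond the reach of every
quantum protocol on the ion pairs and ion crystals considered above.

The numbers are projections that include thermal, heating and spin
projection noise.
An experiment would have to determine the material constants at low
temperature, remove the pyroelectric charge that appears on cooling, and
control vibrations and radio-frequency pickup.
The detector is also narrowband, and we do not claim an advantage over
interferometers in broadband searches.
Its natural use is a deep search at selected frequencies, where the size
and temperature of the antenna become the main route to further
improvement.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

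\begin{thebibliography}{99}

\bibitem{Aggarwal:2025noe}
N.~Aggarwal et al., \emph{Challenges and opportunities of gravitational
wave searches above 10 kHz}, arXiv:2501.11723.

\bibitem{Holometer}
A.~S.~Chou et al., \emph{MHz gravitational wave constraints with decameter
Michelson interferometers}, Phys. Rev. D {\bf 95} (2017) 063002.

\bibitem{Goryachev:2014yra}
M.~Goryachev and M.~E.~Tobar, \emph{Gravitational wave detection with high
frequency phonon trapping acoustic cavities}, Phys. Rev. D {\bf 90} (2014)
102005, arXiv:1410.2334.

\bibitem{Takai:2025cyy}
R.~Takai, \emph{Probing high-frequency gravitational waves with entangled
vibrational qubits in linear Paul traps}, arXiv:2509.22475.

\bibitem{Ito:2025mgm}
A.~Ito, R.~Kitano, W.~Nakano and R.~Takai, \emph{Quantum sensing of
high-frequency gravitational waves with ion crystals}, arXiv:2512.19053.

\bibitem{Nakano:2026gxq}
W.~Nakano and R.~Takai, \emph{Super-Heisenberg protocol for dark matter and
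high-frequency gravitational wave search}, arXiv:2604.22336.

\bibitem{Kitano:2026}
R.~Kitano and R.~Takai, \emph{Coherent collective response in many-qubit
systems for dark matter detection}, arXiv:2606.26736.

\bibitem{Weber:1960}
J.~Weber, \emph{Detection and generation of gravitational waves},
Phys. Rev. {\bf 117} (1960) 306.

\bibitem{Hannibal}
L.~Hannibal and J.~Warkall, \emph{Response of massive bodies to
gravitational waves}, arXiv:gr-qc/0004053.

\bibitem{Domcke:2024mfu}
V.~Domcke, S.~A.~R.~Ellis and N.~L.~Rodd, \emph{Magnets are Weber bar
gravitational wave detectors}, arXiv:2408.01483.

\bibitem{Ratzinger:2024spd}
W.~Ratzinger, S.~Schenk and P.~Schwaller, \emph{A coordinate-independent
formalism for detecting high-frequency gravitational waves},
arXiv:2404.08572.

\bibitem{Gue:2026}
J.~Gu\'e, T.~Krokotsch and G.~Moortgat-Pick, \emph{Covariant eigenmode
overlap formalism for gravitational wave signals in electromagnetic
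cavities}, arXiv:2602.08507.

\bibitem{Heinzen}
D.~J.~Heinzen and D.~J.~Wineland, \emph{Quantum-limited cooling and
detection of radio-frequency oscillations by laser-cooled ions},
Phys. Rev. A {\bf 42} (1990) 2977.

\bibitem{Kotler}
S.~Kotler, R.~W.~Simmonds, D.~Leibfried and D.~J.~Wineland, \emph{Hybrid
quantum systems with trapped charged particles}, arXiv:1608.02677.

\bibitem{Munro}
W.~J.~Munro, K.~Nemoto, G.~J.~Milburn and S.~L.~Braunstein,
\emph{Weak-force detection with superposed coherent states},
Phys. Rev. A {\bf 66} (2002) 023819.

\bibitem{Hempel}
C.~Hempel et al., \emph{Entanglement-enhanced detection of single-photon
scattering events}, Nature Photon. {\bf 7} (2013) 630.

\bibitem{Gilmore}
K.~A.~Gilmore et al., \emph{Quantum-enhanced sensing of displacements and
electric fields with two-dimensional trapped-ion crystals},
Science {\bf 373} (2021) 673, arXiv:2103.08690.

\bibitem{Brownnutt}
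M.~Brownnutt, M.~Kumph, P.~Rabl and R.~Blatt, \emph{Ion-trap measurements
of electric-field noise near surfaces}, Rev. Mod. Phys. {\bf 87} (2015)
1419.

\bibitem{Vanderbilt}
D.~Vanderbilt, \emph{Berry-phase theory of proper piezoelectric response},
J. Phys. Chem. Solids {\bf 61} (2000) 147.

\bibitem{Warner}
A.~W.~Warner, M.~Onoe and G.~A.~Coquin, \emph{Determination of elastic and
piezoelectric constants for crystals in class (3m)},
J. Acoust. Soc. Am. {\bf 42} (1967) 1223.

\bibitem{Dyson}
F.~J.~Dyson, \emph{Seismic response of the Earth to a gravitational wave in
the 1-Hz band}, Astrophys. J. {\bf 156} (1969) 529.

\bibitem{Loomis}
L.~H.~Loomis, \emph{A note on the Hilbert transform},
Bull. Amer. Math. Soc. {\bf 52} (1946) 1082.

\bibitem{KacKrein}
I.~S.~Kac and M.~G.~Krein, \emph{$R$-functions: analytic functions mapping
the upper halfplane into itself}, Amer. Math. Soc. Transl. (2) {\bf 103}
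(1974) 1.

\bibitem{Demkowicz}
R.~Demkowicz-Dobrza\'nski, J.~Ko{\l}ody\'nski and M.~Gu\c{t}\u{a},
\emph{The elusive Heisenberg limit in quantum-enhanced metrology},
Nature Commun. {\bf 3} (2012) 1063.

\bibitem{Latune}
C.~L.~Latune, B.~M.~Escher, R.~L.~de~Matos~Filho and L.~Davidovich,
\emph{Quantum limit for the measurement of a classical force coupled to a
noisy quantum-mechanical oscillator}, Phys. Rev. A {\bf 88} (2013) 042112.

\end{thebibliography}

\end{document}
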